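\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathcal{E}}
\newcommand\V{\bigvee}
\newcommand\st{\mid}
\newcommand\dn{{\downarrow}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title{Projective sheaves as matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide when there are enough projective modules by examining the idempotent matrices that present them. On a locale, the projective sheaves of modules over a ring are the summands of sums of free sheaves on ultraparacompact opens; for a non-zero ring there are enough of them exactly when such opens form a basis. A locally decidable topos with natural numbers has enough projective abelian groups if and only if it has enough projective objects. In particular, ZF proves that the existence of enough projective abelian groups is equivalent to the presentation axiom, which supplies the converse of an implication studied by Blass in 1979.
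\end{abstract}

\section{Introduction}

If every set is a quotient of a projective set, then every module is a quotient of a projective module. The same holds for the objects and modules of any topos. This paper is about the converse, which has come up in two rather different places.

The first is set theory without choice. Blass \cite{Blass} compared the existence of enough projective abelian groups with the existence of enough projective sets, also known as the \emph{presentation axiom} \cite{Aczel}. He showed that the latter implies dependent choice and, in the presence of his axiom of small violations of choice, the full axiom of choice. From the former he obtained weaker conclusions. As far as we know, it has remained open whether the two principles are equivalent.

The second is sheaf theory. There are enough projective abelian sheaves on a finite space and on a profinite space, whereas a locally connected Hausdorff space without isolated points carries no non-zero ones \cite[Ch.~I, Exercises]{Bredon}. The question of which spaces have enough is recorded in \cite{MO}, and we know of no general answer. Testing the exactness of products is not sufficient in principle, since a Grothendieck category may have exact products and no non-zero projectives \cite{Roos}.

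We answer both questions by one method, which has a parallel in the paper of Resende and Rodrigues \cite{RR}. There a sheaf of sets on a locale $B$ is treated as a $B$-module with a Hilbert basis. The module is the image of a \emph{projection matrix}, that is, a matrix over $B$ which is both idempotent and symmetric (such matrices go back to \cite{FS}), and its homomorphisms have adjoints which are computed by transposition. A projective module over a ring is also the image of an idempotent matrix. What it lacks is the symmetry: the rows of the matrix are finite but the columns need not be, so the matrix cannot be transposed. We shall see that such a matrix always has a large enough symmetric part, made of the entries that lie on cycles, and that on this part projectivity passes from modules to sets.

\subsection*{\sc Overview}

In \S\ref{sec:locales} we work on a locale $B$. To a presentation of a projective sheaf of modules we attach a $B$-valued projection matrix, whose diagonal entries turn out to be joins of ultraparacompact elements. This leads to a description of all the projective sheaves (\ref{thm:classification}) and of the locales that have enough of them (\ref{thm:enough}). The section ends with the statement of our main result (\ref{thm:main}), which concerns locally decidable toposes.

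In such a topos a linear lifting does not give a section, but only a finite weighted family of elements in each fibre. In \S\ref{sec:multi} we study these \emph{multisections} and show that those of weight $1$ suffice for projectivity.

In \S\ref{sec:enough} we obtain multisections from the cycles of an idempotent matrix, prove the main result, and deduce the equivalence of Blass's two principles (\ref{cor:ZF}). We then show that the hypothesis on the topos cannot be omitted, and we determine exactly which rings can replace $\ZZ$. Whether the presentation axiom implies the axiom of choice in ZF is a separate question, which we do not address.

Some of the devices are borrowed. The search for cycles in \ref{lem:recurrence} and \ref{lem:unit} is a form of Bass's proof that a non-zero projective module differs from its radical \cite{Bass}. The shrinking of finite sets in \ref{lem:one} and the iteration in \ref{lem:sums} adapt arguments of Blass \cite{Blass}. Example \ref{exm:sequences} adapts an observation of Clausen and Scholze \cite{CS}. For presheaf toposes, the projectivity of the constant sheaf $\ZZ$ was studied by Laudal \cite{Laudal}.

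\subsection*{\sc Notation and terminology}

Rings are unital but need not be commutative, and modules are left modules. A category has \emph{enough projectives} if each object is the codomain of an epimorphism whose domain is projective. Projectivity always refers to the ordinary (external) lifting property.

We identify a locale $B$ with its lattice of opens. A \emph{partition} of $u\in B$ is a pairwise disjoint family whose join is $u$. We say that $v$ is \emph{clopen in $u$} if it is a complemented element of $\dn u$.

Toposes are elementary and have a natural numbers object. An object is \emph{decidable} if its diagonal is complemented. A topos is \emph{locally decidable} if every object is a quotient of a decidable one \cite{QD}. Boolean toposes and toposes of sheaves on locales are examples.

The axiom of choice is assumed when we discuss locales, spaces and Grothendieck toposes. It is not used in the proof of \ref{thm:main}.

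\section{Sheaves of modules on a locale}\label{sec:locales}

Throughout this section $B$ is a locale, $R$ is a ring, and \emph{sheaf} means sheaf of $R$-modules on $B$.

\subsection*{\sc Free sheaves}

A section $f$ over $w\in B$ of the constant sheaf $R$ is a partition $(w_r)_{r\in R}$ of $w$. Its \emph{support},
\[\supp f=\V_{r\neq 0}w_r\;,\]
is clopen in $w$. For $u\in B$ let $R_u$ be the subsheaf of the sections with support below $u$. This is the free sheaf on $u$: the homomorphisms $R_u\to F$ correspond to the elements of $F(u)$. Hence every sheaf is a quotient of a sum $\bigoplus_i R_{u_i}$. A section of this sum over $w$ is a family of sections $f_i\in R_{u_i}(w)$ which is \emph{locally finite}, meaning that $w$ is covered by opens on each of which almost all the $f_i$ vanish. If $u=\V_\alpha v_\alpha$, the sum map $\bigoplus_\alpha R_{v_\alpha}\to R_u$ is an epimorphism.

\begin{definition}
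An element $u\in B$ is \emph{ultraparacompact} if every family with join $u$ is refined by a partition of $u$.
\end{definition}

If $u$ is ultraparacompact then so is any element that is clopen in $u$. Moreover $R_u$ is projective: given an epimorphism $F\to G$, an element of $G(u)$ lifts on the members of some partition of $u$, and these liftings can be glued.

\subsection*{\sc The projection matrix of a projective sheaf}

Let $P$ be a projective sheaf. We may regard it as the image of an idempotent endomorphism $e$ of a sum $\bigoplus_{i\in I}R_{u_i}$. Let $e_{ij}\in R_{u_j}(u_i)$ be the component of $e$ from $R_{u_i}$ to $R_{u_j}$, and define a matrix $A:I\times I\to B$ by
\[a_{ij}=\supp e_{ij}\;.\]
Thus $a_{ij}$ is clopen in $u_i$ and $a_{ij}\le u_j$.

For a \emph{path} $\gamma=(i_0,\dots,i_n)$ in $I$, with $n\ge 1$, put
\[a_\gamma=a_{i_0i_1}\wedge\dots\wedge a_{i_{n-1}i_n}\;.\]
The path is a \emph{cycle} if $i_0=i_n$. The transitive closure $A^+=\V_{n\ge1}A^n$ has as entry $a^+_{ij}$ the join of the $a_\gamma$ over all the paths from $i$ to $j$. The matrix
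\[M=A^+\wedge (A^+)^T\]
is symmetric and transitive, and therefore $M=M^T=M^2$. So $M$ is a projection matrix, and by \cite[\S3]{RR} it presents a sheaf of sets, namely the Hilbert module $MB^I$. The columns of $M$ form a Hilbert basis of this module, and their supports are the diagonal entries
\[m_{ii}=a^+_{ii}=\V\{a_\gamma\st\gamma\textrm{ is a cycle at }i\}\;.\]
The vector $(m_{ii})_{i\in I}$ is the greatest element of $MB^I$. We carry it forward along $A^+$ by defining
\[h_j=\V_{i\in I}m_{ii}\wedge a^+_{ij}\;\le\;u_j\;.\]

\begin{lemma}\label{lem:recurrence}
$P$ is contained in $\bigoplus_{j\in I}R_{h_j}$.
\end{lemma}

\begin{proof}
Let $f=(f_i)$ be a section of $P$ and put $b_i=\supp f_i$. We must show that $b_j\le h_j$. This is a local statement, so we may assume that $f_i=0$ outside a set $S\subset I$ with $n$ elements, and that $j\in S$. From $e(f)=f$ we obtain, for all $k\in S$,
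\[b_k\le\V_{i\in S}b_i\wedge a_{ik}\;.\]
Applying this $n$ times shows that $b_j$ lies below the join of the elements $a_\gamma$, where $\gamma=(i_0,\dots,i_n)$ ranges over the paths in $S$ with $i_n=j$. Such a path visits some index $i$ twice. It therefore contains a cycle at $i$ and a path from $i$ to $j$, whence $a_\gamma\le m_{ii}\wedge a^+_{ij}\le h_j$.
\end{proof}

So far we have only used that $e$ is idempotent. Projectivity is needed for the next lemma.

\begin{lemma}\label{lem:cycles}
Each $h_j$ is a join of ultraparacompact elements.
\end{lemma}

\begin{proof}
First, $a_\gamma$ is clopen in $u_{i_0}$ for every path $\gamma=(i_0,\dots,i_n)$. Indeed, if $n>1$ and $\gamma'=(i_1,\dots,i_n)$, then by induction $a_{\gamma'}$ is clopen in $u_{i_1}$. Since $a_{i_0i_1}\le u_{i_1}$, the element $a_\gamma=a_{i_0i_1}\wedge a_{\gamma'}$ is clopen in $a_{i_0i_1}$, which is clopen in $u_{i_0}$.

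Now let $\gamma$ be a cycle at $i$ whose last step goes from $k$ to $i$, and put $c=a_\gamma$. We claim that $c$ is ultraparacompact. Suppose that $c=\V_\alpha v_\alpha$, and let $v_*$ be the complement of $c$ in $\dn u_i$. The homomorphism $e_{ki}:R_{u_k}\to R_{u_i}$ factors through $P$, so it lifts along the epimorphism
\[R_{v_*}\oplus\bigoplus_\alpha R_{v_\alpha}\longrightarrow R_{u_i}\;.\]
This gives a locally finite family of sections $f_*,f_\alpha$ over $u_k$, with sum $e_{ki}$, such that $\supp f_*\le v_*$ and $c_\alpha=\supp f_\alpha\le v_\alpha$. As $c\le a_{ki}$ and $c\wedge v_*=0$, we have $c=\V_\alpha c_\alpha$. The $c_\alpha$ are clopen in $c$ and form a locally finite family, so the join of any subfamily is clopen in $c$. After well ordering the indices, the elements $c_\alpha\wedge\neg\V_{\beta<\alpha}c_\beta$ form a partition of $c$ that refines $(v_\alpha)$. This proves the claim.

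Finally, if $\delta$ is a path from $i$ to $j$ then $a_\delta$ is clopen in $u_i\ge c$. Hence $c\wedge a_\delta$ is clopen in $c$, and so it is ultraparacompact. The element $h_j$ is the join of all the elements of this form.
\end{proof}

\subsection*{\sc Classification}

\begin{theorem}\label{thm:classification}
A sheaf of $R$-modules on $B$ is projective if and only if it is a direct summand of a sum $\bigoplus_\alpha R_{v_\alpha}$ in which every $v_\alpha$ is ultraparacompact.
\end{theorem}

\begin{proof}
Such a summand is projective. Conversely, let $P$ be projective. By \ref{lem:recurrence}, $e$ maps $\bigoplus_j R_{h_j}$ onto $P$. By \ref{lem:cycles}, each $R_{h_j}$ is a quotient of a sum of the required kind. So $P$ is a quotient of such a sum, and being projective it is a summand.
\end{proof}

\begin{theorem}\label{thm:enough}
Let $R\neq 0$. There are enough projective sheaves of $R$-modules on $B$ if and only if every element of $B$ is a join of ultraparacompact elements. There is a non-zero projective sheaf if and only if $B$ has a non-zero ultraparacompact element.
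\end{theorem}

\begin{proof}
The second assertion is immediate from \ref{thm:classification}. If every element is a join of ultraparacompact ones then each $R_u$, and hence each sheaf, is a quotient of a projective sheaf.

Conversely, suppose that $R_u$ is a quotient of a projective sheaf. By \ref{thm:classification} it is generated by sections $f_\alpha\in R_u(v_\alpha)$ with $v_\alpha$ ultraparacompact. Each $\supp f_\alpha$ is clopen in $v_\alpha$, hence ultraparacompact. The join $u'\le u$ of these supports satisfies $R_{u'}=R_u$, and $u'=u$ because $R\neq0$.
\end{proof}

In particular the answer does not depend on the ring. For familiar classes of spaces it takes the following form.

\begin{corollary}
Let $R\neq0$. There are enough projective sheaves of $R$-modules
\begin{enumerate}
\item on a locally connected locale if and only if it is the lattice of down-sets of a poset;
\item on a locally compact Hausdorff space if and only if it is totally disconnected;
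\item on a non-empty metrizable space if and only if its covering dimension is $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The components of an ultraparacompact element are ultraparacompact, and a connected element is ultraparacompact precisely when it is completely join-prime. The locales in which every element is a join of completely join-prime ones are the lattices of down-sets.

2. An ultraparacompact $T_1$ space $U$ has a clopen basis: if $x\in V\subset U$ with $V$ open, refine the cover $\{V,U\setminus\{x\}\}$. A regular space covered by open subspaces with clopen bases has a clopen basis itself. Conversely, a totally disconnected locally compact Hausdorff space has a basis of compact opens, and these are ultraparacompact.

3. A metrizable space is ultraparacompact if and only if its covering dimension is at most $0$. This property passes to subspaces, and by paracompactness and the locally finite sum theorem it holds globally if it holds locally \cite[Ch.~7]{Engelking}.
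\end{proof}

Thus a basis of clopen sets is not sufficient: Roy's metrizable space \cite{Roy} has such a basis, but its covering dimension is $1$.

\subsection*{\sc Beyond locales}

An element $u\in B$ is ultraparacompact exactly when it is projective as a sheaf of sets. So \ref{thm:enough} says that there are enough projective sheaves of modules only if there are enough projective sheaves of sets. In this form the statement makes sense in any topos, but now the ring matters.

\begin{definition}\label{def:admissible}
A ring $R$ in a topos is \emph{admissible} if the following conditions hold internally:
\begin{enumerate}
\item the underlying object of $R$ is equipped with a strict order satisfying trichotomy (no compatibility with the operations is required);
\item membership in the two-sided ideal generated by a finite list of elements is decidable;
\item no integer $n\ge2$ is invertible in $R$.
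\end{enumerate}
\end{definition}

The first condition makes $R$ decidable and the third gives $1\neq0$. The ring $\ZZ$ is admissible in every topos, by Euclid's algorithm.

\begin{theorem}\label{thm:main}
Let $\EE$ be a locally decidable topos and let $R$ be an admissible ring in $\EE$, for instance $\ZZ$. Then the category of $R$-modules in $\EE$ has enough projectives if and only if $\EE$ has enough projectives.
\end{theorem}

The proof will be given in \S\ref{sec:enough}, after some preparation.

\section{Multisections}\label{sec:multi}

From now on $\EE$ and $R$ are as in \ref{thm:main}. Objects and morphisms will be described in the internal language of $\EE$. A reader who is only interested in set theory may take $\EE$ to be the category of sets in ZF and $R=\ZZ$, and ignore all references to decidability.

\subsection*{\sc Finite maps}

An object is \emph{finite} if, internally, there exists a bijection between it and $\{0,\dots,n-1\}$ for some $n\in\NN$. We shall use the following standard facts \cite[D5.2, D5.4]{Elephant}. A finite subset of a decidable object is complemented, and a finite union of such subsets is finite. A complemented subset of a finite object is finite, and so is the object of all its complemented subsets. Decidable properties are closed under quantification over finite objects. The product of a finite family of inhabited decidable objects is inhabited and decidable.

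The fibre of a morphism $A\to X$ over $x$ is written $A_x$, and the morphism is \emph{finite} if all its fibres are. If $X$ is decidable then $A$ is decidable if and only if the fibres are. By a \emph{cover} of $X$ we shall mean an epimorphism $A\to X$ with $A$ decidable. Since $\EE$ is locally decidable, $X$ is projective as soon as all its covers split.

For decidable $A$, the free module $R[A]$ consists of the functions $A\to R$ with finite support. We write $v_a$ for the coefficient of $a$ in $v\in R[A]$.

\subsection*{\sc Degrees}

\begin{definition}
Let $X$ be decidable and let $\nu:X\to R$ be a morphism. A \emph{multisection of weight $\nu$} of a cover $A\to X$ is a morphism $\sigma:X\to R[A]$ such that, for all $x$, the support of $\sigma(x)$ is contained in $A_x$ and
\[\sum_a\sigma(x)_a=\nu(x)\;.\]
We call $\nu$ a \emph{degree} of $X$ if every cover of $X$ has a multisection of weight $\nu$.
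\end{definition}

\begin{lemma}\label{lem:transfer}
Let $f:X'\to X$ be a finite morphism of decidable objects. If $\nu$ is a degree of $X$ then $\nu\circ f$ is a degree of $X'$.
\end{lemma}

\begin{proof}
Given a cover $A\to X'$, let $\Pi\to X$ be the morphism with fibres
\[\Pi_x=\prod_{f(x')=x}A_{x'}\;.\]
These products are finite, so $\Pi\to X$ is a cover. Let $\sigma$ be a multisection of it of weight $\nu$. Assign to $x'$ the image of $\sigma(f(x'))$ under the linear extension of the projection $\Pi_{f(x')}\to A_{x'}$. This is a multisection of weight $\nu\circ f$.
\end{proof}

\begin{lemma}\label{lem:thin}
Suppose that $X$ has a degree which is nowhere zero. Then every cover $A\to X$ restricts to a finite cover $A'\to X$ on some subobject $A'\subset A$.
\end{lemma}

\begin{proof}
Take a multisection $\sigma$ of that weight, and let $A'_x$ be the support of $\sigma(x)$. It is finite, and it is inhabited because the sum of the coefficients is not zero.
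\end{proof}

\begin{lemma}\label{lem:one}
If the constant $1$ is a degree of $X$ then $X$ is projective.
\end{lemma}

\begin{proof}
By \ref{lem:thin} it suffices to split a finite cover $A\to X$. Let $X'$ be the object of pairs $(x,S)$ where $S$ is an inhabited complemented subset of $A_x$. It is finite over $X$, so by \ref{lem:transfer} the constant $1$ is a degree of $X'$. Hence the cover
\[\{(x,S,a)\st a\in S\}\longrightarrow X'\]
has a multisection $\tau$ of weight $1$. We regard $\tau(x,S)$ as a function $S\to R$ whose values add up to $1$.

Let $S^+\subset S$ be the set of points where this function takes its greatest value, for the order given on $R$. It is inhabited and complemented. If $S$ has $n\ge2$ elements the function is not constant, for a constant value would be an inverse of $n$. So in that case $S^+$ has fewer than $n$ elements. Starting from $A_x$ and applying $S\mapsto S^+$ as many times as $A_x$ has elements, we reach a singleton. Sending $x$ to its element defines a section.
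\end{proof}

\begin{corollary}\label{cor:free}
A decidable object $X$ is projective if and only if $R[X]$ is a projective module.
\end{corollary}

\begin{proof}
The functor from modules to $\EE$ preserves epimorphisms, so its left adjoint preserves projectives. Conversely, let $R[X]$ be projective and let $A\to X$ be a cover. Choose a section $s$ of $R[A]\to R[X]$. Discarding from $s(x)$ the terms that lie outside $A_x$ leaves a multisection of weight $1$, and \ref{lem:one} applies.
\end{proof}

\section{Enough projectives}\label{sec:enough}

\subsection*{\sc Transposable parts of a matrix}

Let $Y$ be decidable. An endomorphism $e$ of $R[Y]$ is given by a matrix with finite rows,
\[e(y)=\sum_z e_{yz}z\;.\]
The transposed matrix defines an endomorphism only if the columns are finite too. The next lemma shows that, wherever they are, projectivity is reflected in the indices.

\begin{lemma}\label{lem:matrix}
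Suppose that $e$ factors through a projective module. Let $T\subset Y\times Y$ be a subobject such that the projection $T\to Y$, $(y,z)\mapsto z$, is finite. Then $(y,z)\mapsto e_{yz}$ is a degree of $T$.
\end{lemma}

\begin{proof}
Given a cover $A\to T$, form the cover $\Pi\to Y$ with fibres
\[\Pi_z=\prod_{y\,:\,(y,z)\in T}A_{(y,z)}\;.\]
The homomorphism $R[\Pi]\to R[Y]$ is an epimorphism, so $e$ lifts to a homomorphism $\tilde e:R[Y]\to R[\Pi]$. For $(y,z)\in T$, the coefficients of the terms of $\tilde e(y)$ that lie in $\Pi_z$ add up to $e_{yz}$. The image of the sum of these terms under the projection $\Pi_z\to A_{(y,z)}$ is the value at $(y,z)$ of the required multisection.
\end{proof}

The cycles of a given length form such a part of the matrix. In order to treat all the lengths with a single lifting we need countably many copies of a projective module. Write $P^{(\NN)}$ for the internal sum of $\NN$ copies of $P$, that is, the module of sequences in $P$ that are eventually zero.

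\begin{lemma}\label{lem:sums}
If there are enough projective modules and $P$ is projective, then $P^{(\NN)}$ is projective.
\end{lemma}

\begin{proof}
Let $g:P'\to P^{(\NN)}$ be an epimorphism with $P'$ projective. Write $\iota_n$ for the injections of the sum and $t$ for its shift, so that $t\iota_n=\iota_{n+1}$. By projectivity there are homomorphisms $t':P'\to P'$ and $h_0:P\to P'$ with
\[gt'=tg\qquad\textrm{and}\qquad gh_0=\iota_0\;.\]
Define $h_{n+1}=t'h_n$ by internal recursion. Then $gh_n=\iota_n$ for all $n$, so the $h_n$ assemble into a section of $g$. Hence $P^{(\NN)}$ is a retract of $P'$.
\end{proof}

\subsection*{\sc Cycles}

\begin{lemma}\label{lem:unit}
Suppose that there are enough projective modules, and let $X$ be decidable. Then there are a decidable object $W$, a morphism $W\to X$, and a degree $\nu$ of $W$ such that, internally, for every $x\in X$ the elements $\nu(w)$ with $w\in W_x$ generate $R$ as a two-sided ideal.
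\end{lemma}

\begin{proof}
Choose an epimorphism $\psi:P\to R[X]$ with $P$ projective. A cover $Y\to P$ induces an epimorphism $\pi:R[Y]\to P$, and this has a section $s$. Put $e=s\pi$ and $\varphi=\psi\pi$, and write
\[e(y)=\sum_z e_{yz}z\;,\qquad\varphi(y)=\sum_x\varphi_{yx}x\;.\]
Let $F_k(z)$ be the set of indices that can be reached from $z$ in at most $k$ steps:
\[F_0(z)=\{z\}\;,\qquad F_{k+1}(z)=F_k(z)\cup\bigcup_{y\in F_k(z)}\supp e(y)\;.\]
Each $F_k(z)$ is finite, by induction. Define
\begin{eqnarray*}
T&=&\{(k,y,z)\in\NN\times Y\times Y\st y\in F_k(z)\}\;,\\
W&=&\{(k,y,z,x)\in T\times X\st \varphi_{ux}\neq0\textrm{ for some }u\in F_k(z)\}\;,
\end{eqnarray*}
and let $\nu(k,y,z,x)=e_{yz}$.

We first check that $\nu$ is a degree. The endomorphism of $R[\NN\times Y]$ that acts as $e$ on each copy of $Y$ factors through $P^{(\NN)}$, which is projective by \ref{lem:sums}. Identify $(k,y,z)\in T$ with the pair $((k,y),(k,z))$. The fibre of $T$ over $(k,z)$ is the finite set $F_k(z)$, so by \ref{lem:matrix} the morphism $(k,y,z)\mapsto e_{yz}$ is a degree of $T$. The projection $W\to T$ is finite, and thus $\nu$ is a degree of $W$ by \ref{lem:transfer}.

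Now we argue internally. Given $x\in X$, there is $p\in P$ with $\psi(p)=x$. The element $v=s(p)$ satisfies $e(v)=v$ and $\varphi(v)=x$, so that
\begin{equation}\label{eq:fixed}
v_z=\sum_y v_ye_{yz}\quad\textrm{for all }z\;,\qquad\qquad\sum_u v_u\varphi_{ux}=1\;.
\end{equation}
Let $n$ be the number of elements of $\supp v$. Let $J$ be the two-sided ideal generated by the entries $e_{yz}$ such that $y,z\in\supp v$ and $(n,y,z,x)\in W$. There are finitely many of these, so membership in $J$ is decidable. It suffices to derive a contradiction from $1\notin J$.

Assume this, and let $S=\{z\in\supp v\st v_z\notin J\}$. By the second equation in (\ref{eq:fixed}) there is $u_0\in S$ with $\varphi_{u_0x}\neq0$. By the first, for every $z\in S$ there is $y\in S$ with $e_{yz}\notin J$. Hence there is a sequence $u_0,\dots,u_n$ in $S$ with
\[e_{u_{i+1}u_i}\notin J\qquad(0\le i<n)\;.\]
In particular $u_i\in\supp e(u_{i+1})$. As $S$ has at most $n$ elements, $u_i=u_j$ for some $i<j$. Put $z=u_i=u_j$ and $y=u_{i+1}$. Then $y$ is reached from $z=u_j$ in $j-i-1$ steps, and $u_0$ is reached from $z=u_i$ in $i$ steps. Thus $y,u_0\in F_n(z)$, which means that $(n,y,z,x)\in W$. So $e_{yz}\in J$, a contradiction.
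\end{proof}

\subsection*{\sc Projective covers}

We shall apply \ref{lem:unit} twice. The first application provides an object over which finitely many elements can be selected in each fibre. The second provides degrees from which we select a finite combination equal to $1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\EE$ has enough projectives, and let $N$ be a module. If $Q\to N$ is an epimorphism in $\EE$ with $Q$ projective, then $R[Q]\to N$ is an epimorphism from a projective module.

Conversely, suppose that there are enough projective modules. It suffices to find an epimorphism from a projective object onto a given decidable object $X$.

Apply \ref{lem:unit} to $X$, and let $X_0$ be the complemented subobject of the resulting object on which the degree is not zero. Since $1\neq0$ in $R$, the morphism $X_0\to X$ is an epimorphism. By \ref{lem:transfer}, $X_0$ has a degree which is nowhere zero.

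Apply \ref{lem:unit} to $X_0$, obtaining $W\to X_0$ and a degree $\nu$ of $W$. Let $C$ be the object of pairs $(x,c)$, where $x\in X_0$ and $c=(r_m,w_m,r'_m)_{m<\ell}$ is a finite list in $R\times W_x\times R$ such that
\[\sum_{m<\ell}r_m\,\nu(w_m)\,r'_m=1\;.\]
Then $C$ is decidable, and $C\to X_0$ is a cover by the conclusion of \ref{lem:unit}. By \ref{lem:thin} there is a subobject $Q\subset C$ such that $Q\to X_0$ is a finite cover. We claim that $1$ is a degree of $Q$.

Let $U$ be the object of triples $(x,c,m)$, where $(x,c)\in Q$ and $m$ is less than the length of $c$. It is finite over $X_0$. The morphism
\[U\to W\;,\qquad(x,c,m)\mapsto w_m\;,\]
is also finite, because its fibre over $w\in W_x$ is a complemented subset of $U_x$. By \ref{lem:transfer}, $(x,c,m)\mapsto\nu(w_m)$ is a degree of $U$.

Now let $A\to Q$ be a cover. Its pullback to $U$ has a multisection of the weight just described. That is, there is a morphism $\tau:U\to R[A]$ such that $\tau(x,c,m)$ is supported in $A_{(x,c)}$ and its coefficients add up to $\nu(w_m)$. Define
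\[\sigma(x,c)=\sum_{m<\ell}r_m\,\tau(x,c,m)\,r'_m\;,\]
where the scalars act on the coefficients. This is a multisection of $A\to Q$ of weight $1$, which proves the claim.

By \ref{lem:one}, $Q$ is projective, and $Q\to X_0\to X$ is an epimorphism.
\end{proof}

\subsection*{\sc Set theory}

The sets of ZF, with or without atoms, form a Boolean topos, and the preceding proof makes only finitely many choices. We therefore have:

\begin{corollary}\label{cor:ZF}
In {\rm ZF}, and also in {\rm ZF} with atoms, the following are equivalent:
\begin{enumerate}
\item every abelian group is a quotient of a projective abelian group;
\item every abelian group is a quotient of an abelian group that is both free and projective;
\item every set is the image of a projective set.
\end{enumerate}
\end{corollary}

\begin{proof}
By \ref{thm:main}, 1 implies 3. By \ref{cor:free}, 3 implies 2. That 2 implies 1 is obvious.
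\end{proof}

Combining this with the consequences of condition 3 proved in \cite{Blass}, we conclude that the existence of enough projective abelian groups implies the axiom of dependent choice, and that under small violations of choice it is equivalent to the axiom of choice.

\subsection*{\sc The hypotheses}

For locales any non-zero ring could be used. For toposes the third condition in \ref{def:admissible} is exactly what is needed.

\begin{theorem}
For an ordinary ring $R$ the following are equivalent:
\begin{enumerate}
\item every locally decidable Grothendieck topos with enough projective sheaves of $R$-modules has enough projective objects;
\item no prime number is invertible in $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 2, and choose a linear order on the set $R$. Invertibility, and membership in the ideal generated by a finite list, are defined by geometric formulas. Inverse image functors preserve such formulas and preserve complements. Hence the constant sheaf $R$ is admissible in every Grothendieck topos, and \ref{thm:main} gives 1.

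Suppose instead that a prime $p$ is invertible in $R$. Let $G$ be the additive group of $p$-adic integers, and consider the Boolean topos of continuous $G$-sets. For each open subgroup $H$ the functor of $H$-invariants is exact on the $R$-modules of this topos, by averaging over finite quotients of $H$. So the modules $R[G/H]$ are projective, and they generate. On the other hand, an orbit $G/H$ of a projective $G$-set would itself be projective, whereas $G/pH\to G/H$ has no equivariant section. So the only projective object is empty.
\end{proof}

Finally, local decidability cannot be omitted from \ref{thm:main}, even when $R=\ZZ$. The site below is a variant, with finite covers, of that of Johnstone's topological topos \cite{Top}. The lifting argument is modelled on the proof in \cite{CS} that the free light condensed abelian group on a convergent sequence is projective.

\begin{example}\label{exm:sequences}
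Let $K=\NN\cup\{\infty\}$ be the one-point compactification of $\NN$. Consider the category of the spaces that are finite sums of points and copies of $K$, with all continuous maps. It is closed under taking closed subspaces. The finite covers by closed subspaces define a subcanonical topology, whose sheaves turn finite sums into products. Let $\mathcal F$ be the topos of these sheaves.

We show that evaluation at each object of the site is exact on abelian sheaves. This is clear for a point, hence for finite spaces, and it remains to consider $K$. Let $F\to G$ be an epimorphism and let $g\in G(K)$. Then $g$ lifts on the members of a finite closed cover of $K$. Since it also lifts on finite subsets, we may assume that there are liftings $f_i\in F(K_i)$, where $K=K_1\cup\dots\cup K_r$, each $K_i$ contains $\infty$, and $K_i\cap K_j=\{\infty\}$ for $i\neq j$. The difference $d_i=f_i|_\infty-f_1|_\infty$ is sent to zero in $G$. Subtracting from $f_i$ the constant section with value $d_i$, we obtain liftings that agree at $\infty$, and they glue to a lifting of $g$. So the free abelian sheaves on the representables are projective, and $\mathcal F$ has enough projective abelian groups.

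However, there is no epimorphism $q:Q\to K$ with $Q$ projective in $\mathcal F$. If there were, the identity of $K$ would lift along $q$ on the members of a finite closed cover, and so on some infinite closed subset $K'$. Write $K=K_1\cup K_2$ with $K_1,K_2$ closed, $K_1\cap K_2=\{\infty\}$, and both $K_i\cap K'$ infinite. By projectivity $q$ lifts along the epimorphism $K_1\amalg K_2\to K$. Hence the inclusion $K'\to K$ has a continuous lifting to $K_1\amalg K_2$. This divides $K'$ into two disjoint infinite closed sets, which is impossible because both would contain $\infty$.
\end{example}

\end{document}
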